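# The formal cell-zeta algebra and motivic multiple zeta values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the algebra of formal cell-zeta values of Brown, Carr and Schneps is the algebra of motivic multiple zeta values plus an ideal that is annihilated by every element of positive weight. Their dihedral and product map relations therefore define exactly the motivic variety, which settles the motivic form of their conjecture up to nilpotents.

## Introduction

In [BCS], F. Brown, S. Carr and L. Schneps defined a graded algebra $\mathcal{FC}$ of formal cell-zeta values. Its generators are the convergent integrals of logarithmic forms over the cells of the moduli spaces $M_{0,n}(\mathbb R)$. Its relations come from only two changes of variables: the dihedral symmetries of a cell, and the product maps $M_{0,n}\to M_{0,r}\times M_{0,s}$. They conjectured that these relations are complete. In motivic form [BCS, §1.2], the conjecture says that $\mathcal{FC}$ is the algebra $\mathcal H$ of motivic multiple zeta values. We prove that the natural map $\mathcal{FC}\to\mathcal H$ gives
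$$\mathcal{FC}\;\cong\;\mathcal H\oplus K,\qquad \mathcal{FC}_+\cdot K=0,$$
where $\mathcal{FC}_+$ is the part of positive weight. In particular $K^2=0$, and
$$\mathcal{FC}_{\mathrm{red}}\;\cong\;\mathcal H .$$

Put concretely, assign to each convergent cell integral an element of a field of characteristic zero, respecting the dihedral and product map relations. Then the assignment respects every motivic relation, including the regularised double shuffle and associator relations. We do not prove that $K=0$, so the question whether $\mathcal{FC}$ is reduced remains open.

The conjecture was verified by computer in weights at most six in [BCS]. The authors could deduce the regularised shuffle relations in $\mathcal{FC}$, but not the stuffle relations. Markarian [M] obtained stuffle relations after adjoining a further family of relations. As far as we know, it was not even known that a field-valued solution of the original relations is determined by its values on iterated integrals.

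Our method comes from Alm's paper [A]. He considers cell integrals modulo products, reads Stokes' formula as a Hochschild cocycle condition, and filters divergent forms by their residual chords. This leads to the Grothendieck–Teichmüller Lie algebra $\mathfrak{grt}_1$. We follow that plan, although we do not use the theorems of [A]. The obstacle is that $\mathcal{FC}$ has no Stokes formula and contains no divergent integrals.

The new ingredient is Proposition 3.1. It concerns the error made by regularising a logarithmic divergence from the left instead of from the right. After multiplication by any convergent integral, the product map relations show that this error equals twice itself. The rest of the paper recovers Stokes' formula from the vanishing of that error. The last step uses Brown's theorem [B2] and the recent proof of the Deligne–Drinfeld conjecture [O, W].

The paper is organised as follows. Section 1 fixes notation. Section 2 describes the poles of a product and recalls the chord basis of Alm and Petersen. Section 3 introduces the error terms and proves that they are annihilated. Section 4 extends functionals from convergent to divergent integrals. Section 5 treats the Hochschild complex. Section 6 proves the main theorem, and Section 7 draws consequences.

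## 1 Notation and terminology

We work over $\mathbb Q$. A subscript $+$ denotes the part of positive weight.

**1.1 Symbols.** Let $S$ be a set of $w+3$ points. A cyclic order on $S$ determines an oriented cell of $M_{0,S}(\mathbb R)$. A *symbol of weight $w$* is a formal integral of a logarithmic $w$-form over such a cell, or a finite sum of these.

We regard forms as densities, so renaming the points introduces no signs. We compute with symbols using only linearity in the integrand, additivity in the domain, Möbius transformations and renaming. If an operation refers to particular points, these keep their names in every summand.

**1.2 Chords and poles.** A *chord* of a cell is a partition of $S$ into two cyclic intervals, its *sides*, each with at least two points. We often name a chord by one side. Chords correspond to the facets of the closed cell.

By a *pole* of a symbol we always mean a chord along which the form has nonzero residue. The density $\rho\,dt/t$, with $t\ge 0$, has residue $\rho$. A symbol is *convergent* if it has no poles. The convergent forms on a fixed cell constitute the space $V_w=H^w(M^\delta_{0,w+3})$, where $M^\delta$ is Brown's dihedral moduli space [B1]. We have $V_1=0$ and $\dim V_2=1$.

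**1.3 Products.** Let $f$ and $g$ be symbols on $T_1$ and $T_2$. Suppose that $E=T_1\cap T_2$ consists of three points, cyclically ordered in the same way in both. To form $f*_Eg$, fix the points of $E$, multiply the densities, and sum over all cyclic orders of $T_1\cup T_2$ that extend the given two.

We also multiply a symbol by a *leaf*
$$\int_s^t d\log\frac{x-c}{x-c'},$$
where $s,t,c,c'$ are among its points. This adds a point $x$ and sums over its positions on the arc from $s$ to $t$. Products and leaves attached to given points commute with one another.

**1.4 The formal algebra.** The algebra $\mathcal{FC}$ is generated by classes $[f]$ of convergent symbols. These are linear in $f$, invariant under reflection of the cell, and subject to
$$[f][g]=[f*_Eg].$$
This is the algebra of [BCS, Definition 2.28]. There forms are encoded by polygons, and a third family of relations accounts for the linear dependencies among the corresponding forms. The map $V_w\to\mathcal{FC}_w$ is onto.

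## 2 Preliminaries on moduli spaces

### 2.1 Poles of products

**Lemma 2.1.** *Let $C$ be a pole of $f*_Eg$, named by its side containing at most one point of $E$.*

(a) *If $C\cap E=\emptyset$, then $C$ is a pole of $f$ or of $g$.*

(b) *If $C\cap E=\{e\}$, then each $C\cap T_i$ is either $\{e\}$ or a pole of the corresponding factor.*

*If $C\subset T_2$, the residue is obtained from that of $g$ by multiplying its factor on the other side by $f$.*

(c) *A pole of $f\cdot\int_s^t d\log\frac{x-c}{x-c'}$ is $\{x,c\}$, or $\{x,c'\}$, or a pole of $f$ with $x$ added to a side containing $c$ or $c'$.*

*Proof.* Contract the points of $C$ by a factor $\varepsilon$. In case (b), each factor, together with the differentials of its own points, is bounded. It is $O(\varepsilon)$ unless it has the stated property. In case (a), if $C$ meets both $T_1$ and $T_2$, the differential of the relative position of the two parts contributes a factor $\varepsilon$. The same count gives the residue and (c). ∎

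### 2.2 The chord basis

A set of non-crossing chords divides the polygon with sides $S$ into *faces*. Each side of a face is a point or a chord. We use the following theorem of Alm and Petersen [AP, Section 2]; see also [DV].

**Theorem 2.2.** *The top logarithmic forms on a cell have a basis indexed by a set of non-crossing chords together with a basis element of the convergent forms on each face. The poles of a basis form are its chords. Its residue along one of them is the tensor product of the basis forms on the two sides.*

Thus every symbol is a combination of basis forms whose chords are among its poles. A face of a basis form is a triangle or has at least five sides.

### 2.3 Two approximate factorisations

Let $f$ be a basis form.

**2.3.1 Cutting along a chord.** Let $I$ be a chord of $f$. Choose $c\in I$ and $p,q\notin I$ with $(p,c,q)$ in cyclic order. Write the residue along $I$ as $g\otimes g'$, where $g$ is the outer factor and its collapsed point is named $c$.

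Let $y$ be a symbol on $I\cup\{p,q\}$ whose residue along $I$ is $g'$, and whose other poles are chords of $f$ inside $I$. A suitable basis form is one choice.

**Lemma 2.3.** *The symbol $f-g*_{(p,c,q)}y$ has no pole along $I$. Each of its poles is either a chord of $f$, or is obtained from a chord $J\supsetneq I$ of $f$ with $p,q\notin J$ by deleting points of $I\setminus\{c\}$.*

*Proof.* The only cell of the product on which $I$ is an interval is the cell of $f$. There the two residues agree. The second claim is Lemma 2.1. ∎

**2.3.2 Detaching a face.** Suppose $f$ has a chord, and let $F$ be a face which is not a triangle. Suppose we can choose three sides of $F$ that include all those which are chords. Pick a point on or beyond each of them, and call this triple $E$.

Let $\rho$ be the convergent form on $F$, with the three sides renamed accordingly. Let $g$ be the basis form obtained by deleting the other sides of $F$.

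**Lemma 2.4.** *The symbol $f-g*_E\rho$ is a combination of basis forms whose chords form a proper subset of those of $f$.*

*Proof.* By Lemma 2.1, all poles of the product are chords of $f$. The chords bounding $F$ occur together only on the cell of $f$. There the iterated residues along them agree. ∎

## 3 Sliding

### 3.1 Logarithms

For points $p,a,b,q$ in cyclic order, with $a=b$ allowed, define the leaves
$$L^{pq}_{ab}=\int_p^a d\log\frac{x-q}{x-b},\qquad R^{pq}_{ab}=\int_b^q d\log\frac{x-a}{x-p}.$$
For $a\ne b$ they preserve convergence, by Lemma 2.1(c). Numerically they are the same logarithm, by Weil reciprocity. Put
$$\theta^{pq}_a=R^{pq}_{aa}-L^{pq}_{aa}.$$
Directly from the definitions,
$$R^{pq}_{ab}-L^{pq}_{ab}=\theta_a^{pq}-\theta_a^{pb}\qquad(a\neq b).\tag{1}$$

It helps to use a coordinate $u$ with $p=0$ and $q=\infty$. We write densities relative to $\prod du_i/u_i$, modulo scaling, and set $\beta_{ij}=u_i/(u_j-u_i)$. Then $L_{ab}$ has density $\beta_{xb}$ and $R_{ab}$ has density $\beta_{ax}$.

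A product of $\beta_{ij}$, with $i<j$, over the edges of a tree has poles exactly along the intervals spanned by subtrees. Its maximal iterated residues all equal $1$. We write $\lambda$ for the symbol $\beta_{kl}$ on the four points $p,k,l,q$.

### 3.2 The error terms

Let $\omega$ be a convergent symbol of positive weight with points $p,a,q$. Let $y$ be a symbol with points $p,k,l,q$ in cyclic order, all of whose poles separate $\{k,l\}$ from $\{p,q\}$. Write $\omega_k\,y$ for the product over $(p,k,q)$ in which $a$ is identified with $k$. Put
$$\Delta_{kl}(y)=\omega_k\,y-\omega_l\,y.$$

This symbol is convergent on each cell. Indeed, by Lemma 2.1 the poles of both terms are poles of $y$. A cell having such a chord occurs in both terms or in neither, and the residues agree.

The simplest case is
$$\Delta_{kl}(\lambda)=\omega\,\theta_a^{pq}.$$
We call this an *error term*. Its vanishing is an analogue of Hoffman's relation [IKZ]. It is not among the defining relations of $\mathcal{FC}$, since $\lambda$ diverges.

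**Proposition 3.1.** *Every error term is annihilated by $\mathcal{FC}_+$.*

*Proof.* Let $\rho$ be a convergent symbol of positive weight on $t_1<\dots<t_m$ and $\infty$. Then $m\ge4$. For $i<j$ let $Y_{ij}$ be the product of $\lambda$ and $\rho$ in which $(k,l,q)$ is identified with $(t_i,t_j,\infty)$.

By Lemma 2.1, the only pole of $Y_{ij}$ is $\{p,q\}$. It occurs on the cell $p<t_1<\dots<t_m<q$, and its residue is $\rho$, whatever $i$ and $j$ are. Let $Y$ be the summand of $Y_{12}$ on this cell. Then $Y_{ij}-Y$ is convergent for all $i<j$.

If $y$ is convergent, then $[\Delta(y)]=[\omega][y]-[\omega][y]=0$. Writing $\Delta_{ij}$ for $\Delta_{t_it_j}$, we obtain
$$[\Delta_{ij}(Y)]=[\Delta_{ij}(Y_{ij})]=[\Delta(\lambda)*\rho]=[\omega\theta_a^{pq}]\,[\rho].$$
The right-hand side does not depend on $i$ and $j$. But
$$\Delta_{13}(Y)=\Delta_{12}(Y)+\Delta_{23}(Y).$$
Hence $[\omega\theta_a^{pq}][\rho]$ equals twice itself. ∎

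### 3.3 Admissible functionals

Until Section 6 we fix a weight $w\geq3$ and a linear functional $\psi$ on $\mathcal{FC}_w$. We assume that $\psi$ is *admissible*, meaning that it vanishes on $\mathcal{FC}_+^2$ and on the error terms. All symbols on which it is evaluated have total weight $w$. By (1),
$$\psi(\omega L^{pq}_{ab})=\psi(\omega R^{pq}_{ab})\qquad\text{for $\omega$ convergent and $a\ne b$.}\tag{2}$$

**Proposition 3.2.** *We have $\psi(\Delta_{kl}(y))=0$ for all $\omega$ and $y$ as in 3.2.*

*Proof.* We may assume that $y$ is a basis form. Its chords are nested, and we use induction on their number $r$. If $r=0$, then $\Delta(y)$ is a difference of products.

Suppose that some face is not a triangle. Detach it, choosing $E$ as follows:

- $(k,l,q)$ for the face containing $k$ and $l$;
- $(p,k,q)$ for the face containing $p$ and $q$;
- $\{k,s,q\}$ for any other face, where $s$ is a point among its sides.

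Then $\Delta(g*\rho)=\Delta(g)*\rho$ is a product of convergent symbols. Lemma 2.4 and the induction hypothesis finish this case.

So suppose that all faces are triangles. The chords start with $\{k,l\}$, and each of the others adds one point on the left or on the right. This gives a word $v$ of length $r-1$ in the letters $L$ and $R$.

For any word $v$ define an operator $[v]_{ab}$ as follows. Multiply by $L_{ab}$ or $R_{ab}$ according to the first letter. Replace $(a,b)$ by the extreme pair among $a$, $b$ and the new point, and continue with the next letter. Then $y=\lambda[v]_{kl}$ modulo forms with fewer chords.

*The value $\phi=\psi(\Delta(\lambda)[v]_{kl})$ does not depend on $v$.* We show, for every convergent $\rho$, that $\psi(\rho[v]_{ab})$ depends only on the length $j$ of $v$. Let $X$ be the first letter. By induction on $j$, applied to the convergent symbol $\rho X_{ab}$, we may replace $v$ by $X^j$. Now $[X^j]_{ab}=X_{ab}^{\,j}/j!$, and (2) allows us to replace $L_{ab}^{\,j}$ by $R_{ab}^{\,j}$.

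It follows that for any $y$ of weight $r$ as in 3.2, the number $\psi(\Delta(y))$ is $\phi$ times the sum of the maximal iterated residues of $y$.

*We have $\phi=0$.* For $r=1$ this is admissibility. For $r\ge2$ put $G_{kl}=R_{kl}^{\,r-2}$, and apply $\theta_l^{pq}$ to the convergent symbol $\Delta_{kl}(\beta_{kl}G_{kl})$. Name $k$, $l$ and the new point $1,2,3$ in increasing order. The resulting error term is
$$(\omega_1-\omega_2)\beta_{12}\beta_{23}G_{12}-(\omega_1-\omega_3)\beta_{13}\beta_{23}G_{13}-(\omega_2-\omega_3)\beta_{13}\beta_{23}G_{23}.$$
This equals $\Delta_{12}(A)-\Delta_{23}(B)$, where
$$A=\beta_{23}(\beta_{12}G_{12}-\beta_{13}G_{13}),\qquad B=\beta_{13}\beta_{23}(G_{13}+G_{23}).$$

In $A$ the residues along $\{2,3\}$ cancel, so all poles contain $1$ and $2$. The maximal chains of poles come from the first term, and there are $(r-1)!$ of them. In $B$ all poles contain $2$ and $3$. Its two terms have $(r-2)!$ and $(r-1)!$ maximal chains. Hence
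$$0=(r-1)!\,\phi-\big((r-2)!+(r-1)!\big)\phi=-(r-2)!\,\phi.\qquad∎$$

## 4 Regularisation

### 4.1 Simplicial coordinates

We now name three consecutive points $1,\infty,0$. The others, $0<z_1<\dots<z_n<1$, are called *interior*. Such symbols form a commutative algebra $\mathcal M$ under the product over $(0,1,\infty)$. In this section $L$ and $R$ refer to $(p,q)=(0,1)$.

We name a chord by its side not containing $\infty$. It is *left* if it contains $0$, *right* if it contains $1$, and *inner* otherwise. Let $\mathcal E\subset\mathcal M$ be the subalgebra of symbols with only inner poles.

The space $\mathcal M$ is spanned by forests with two trees, one containing $0$ and one containing $1$. An edge stands for $d\log(z_i-z_j)$. Let $\mathcal M_0$ be the subalgebra spanned by forests in which $1$ is isolated, and $\mathcal M_1$ the one in which $0$ is isolated. Let $\mathcal M'$ be the span of the remaining forests.

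The residue along $\{0,z_1,\dots,z_n\}$ identifies the weight $n$ part of $\mathcal M_0$ with the space of all top forms on that side of the chord. This identification preserves the other poles, and the residue vanishes on $\mathcal M_1+\mathcal M'$. So $\mathcal M'$ consists of the symbols with no pole along the largest left and right chords. It contains $\mathcal E_+$.

When we cut along a left chord, we use the triple $(\infty,0,1)$ and take $y\in\mathcal M_0$. Right chords are treated symmetrically.

Let us cut a basis form along its maximal left and right chords. By Lemma 2.3, it equals a product $y_0y_1e$, with $y_i\in\mathcal M_i$ and $e\in\mathcal E$, modulo forms with fewer chords. These products are therefore a basis, and
$$\mathcal M\cong\mathcal M_0\otimes\mathcal M_1\otimes\mathcal E.\tag{3}$$

### 4.2 Gluing

Let $\mathcal N$ be the space of symbols on $0$, $1$ and some interior points, without $\infty$, whose poles are intervals of interior points. For $y\in\mathcal N$ write $f\circ y$ for a product over $(0,c,1)$. Here an interior point $c$ of $f$ is identified with a chosen interior point of $y$, the *attaching point*. By Lemma 2.1, gluing preserves each of $\mathcal N$, $\mathcal E$ and $\mathcal M'$.

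A *corolla* $r\circ(y_c)$ is obtained by gluing one element $y_c\in\mathcal N$, possibly of weight zero, at each interior point $c$ of its *root* $r$. Its *size* is the total weight of the $y_c$. Any iterated gluing can be regrouped as a corolla.

**Lemma 4.1.** (a) *Let $f\in\mathcal M'$ have two named interior points. Then $f$ is a combination of corollas whose roots lie in $\mathcal M'$ and have no inner poles. In each of them, the named points either both belong to the root or both belong to one $y_c$. If $f\in\mathcal E$, the roots are convergent.*

(b) *Let $y\in\mathcal N$ have named interior points $k<l$. Then $y$ is a combination of corollas whose roots lie in $\mathcal N$, contain $k$ and $l$, and have only poles containing both.*

*Proof.* For (a), cut a basis form along a maximal inner chord $I$. If $I$ contains exactly one named point, use that point as $c$. By Lemma 2.3 the remainder has fewer chords, all of them chords of $f$. Conclude by induction.

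For (b), take $I$ maximal among the chords not containing both $k$ and $l$, and choose $c$ in the same way. The new poles allowed by Lemma 2.3 contain both $k$ and $l$. So the remainder has fewer poles not containing both, while $g$ has fewer points. Conclude by induction on these two numbers. ∎

### 4.3 Extension to divergent symbols

**Proposition 4.2.** *The functional $\psi$ extends to a functional $\tilde\psi$ on the weight $w$ part of $\mathcal M$ which vanishes on $\mathcal M_+^2$, and on $f\circ y$ for all $f\in\mathcal M'$ and $y\in\mathcal N_+$.*

*Proof.* We first work on $\mathcal E$, where all corollas will have convergent roots. Call a corolla *normal* if:

- its root is a basis form;
- each $y_c$ is trivial, or is a basis form having the set of all its interior points as a chord;
- each $y_c$ is attached at its first interior point.

Cutting along all maximal chords shows that each basis form of $\mathcal E$ equals a normal corolla modulo forms with fewer chords. So normal corollas are a basis of $\mathcal E$. Define $\tilde\psi$ to be $\psi$ on those of size zero, and zero on the others.

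We claim that $\tilde\psi$ vanishes on every corolla of positive size, and we use induction on the size.

First, the value does not change if the attaching point of some $y_c$ is moved from $k$ to $l$. Expand $y_c$ as in Lemma 4.1(b), with roots $y'$. The change is a combination of corollas of smaller size, with convergent roots
$$r_k\,y'-r_l\,y'=\Delta_{kl}(y').$$
Those of positive size are killed by induction. Those of size zero are killed by Proposition 3.2.

Next, cutting along maximal chords shows that $\mathcal N_+$ is spanned by two kinds of elements. The first kind are the basis forms allowed in a normal corolla. The second kind are corollas with a convergent root $y'$ of positive weight.

If some $y_c$ is of the second kind, attach it at a point of $y'$. We obtain a corolla of smaller size with root $r\circ y'$. It is killed by induction or, if its size is zero, because $r\circ y'$ is a product. If no $y_c$ is of the second kind, move the attaching points to obtain a normal corolla. This proves the claim.

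Expanding in corollas now shows that $\tilde\psi$ kills $\mathcal E_+^2$, and kills $e\circ y$ for $e\in\mathcal E$ and $y\in\mathcal N_+$. Extend $\tilde\psi$ to $\mathcal M$ by composing with the algebra projection $\mathcal M\to\mathcal E$ given by (3). The extension kills $\mathcal M_+^2$.

Finally, let $f\in\mathcal M'$ have a named point. Cutting along maximal left and right chords writes $f$ as an element of $\mathcal E$ plus products of two factors of positive weight. Gluing $y$ to such a product gives another product. ∎

### 4.4 Reciprocity

**Proposition 4.3.** *Let $f\in\mathcal M'$, let $a<b$ be interior points, and put $\Theta=R_{ab}-L_{ab}$. Then $\tilde\psi(f\Theta)=0$.*

*Proof.* We remove the poles of $f$ in four steps.

*Inner poles.* Expand $f$ by Lemma 4.1(a). The leaves in $\Theta$ multiply either the root or a single $y_c$. They preserve $\mathcal M'$ and $\mathcal N$, by Lemma 2.1(c). So Proposition 4.2 disposes of all corollas of positive size. We may assume that $f$ is a basis form without inner chords.

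*Chords not separating $a$ from $b$.* Suppose $f$ has a left chord containing neither $a$ nor $b$. Cut along a maximal such chord. Then $(y_0g)\Theta=y_0\cdot(g\Theta)$ is a product. By Lemma 2.3, the remainder lies in $\mathcal M'$, has no inner poles, and has fewer poles containing neither point. The same applies on the right. So we may assume that every chord contains $a$ or $b$.

If a left chord contains both, cut along the maximal left chord. Then $(y_0g)\Theta=(y_0\Theta)\cdot g$. Here $g$ has positive weight, since $f\in\mathcal M'$. The remainder has fewer chords, all of them chords of $f$. The same applies on the right.

So we may assume that every chord separates $\{0,a\}$ from $\{b,1\}$. Then $fL_{ab}$ and $fR_{ab}$ are convergent, by Lemma 2.1(c). If there are no chords, apply (2). Otherwise we use induction on their number.

*Faces that are not triangles.* Such a face has at most one of $a,b$ among its sides. Let $s$ be that point if there is one, and otherwise any interior point among its sides. Detach the face using $E=(0,s,1)$. Then $(g*\rho)\Theta=(g\Theta)*\rho$ is a product of convergent symbols. Lemma 2.4 and induction apply.

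*Triangulations.* Now $a=z_1$ and $b=z_n$. For some $1\le i<n$, the chords are the left chords with at most $i$ interior points and the right chords with at most $n-i$. Modulo forms with fewer chords, $f$ is a multiple of
$$h=(z_{i+1}-z_i)\prod_{s=1}^n\frac{dz_s}{z_s(1-z_s)}.$$

Pass to the coordinate $u=z/(1-z)$, in which the old point $\infty$ becomes a variable $v<0$. Let $\mu_j$ be the symbol $\beta_{0j}$ on points $0<u_0<\dots<u_j<\infty$. It is convergent for $j\ge2$. After renaming the points,
$$hL_{ab}=\mu_n\int_{-\infty}^0d\log\frac{v-u_{i+1}}{v-u_i},\qquad hR_{ab}=\mu_n\int_{-\infty}^0d\log\frac{v-u_{i}}{v-u_{i-1}}.$$
By (2), we may replace these leaves by $\int_{u_i}^{u_{i+1}}dx/x$ and $\int_{u_{i-1}}^{u_i}dx/x$. Both symbols then become $\mu_{n+1}$. ∎

### 4.5 Change of tangent vectors

For points $0\le a\le b\le1$ put
$$W_{ab}=\int_a^b\Big(\frac{dx}{x-a}+\frac{dx}{x-b}\Big).$$

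**Proposition 4.4.** *The functional $\psi$ has an extension $\hat\psi$ to the weight $w$ part of $\mathcal M'$ with $\hat\psi(fW_{ab})=0$ for all $f\in\mathcal M'$ and all $a,b$.*

*Proof.* For an interior point $c$ put
$$\Lambda_c=\int_0^c\frac{dx}{x-1}-\int_c^1\frac{dx}{x},$$
and set $\Lambda_0=\Lambda_1=0$. Let $W'_{ab}=W_{ab}+\Lambda_a-\Lambda_b$. For interior points $a<b$, direct calculation gives
$$W'_{ab}=R_{aa}-L_{bb}-(R_{ab}-L_{ab}),$$
$$W'_{0b}=\int_0^1\frac{dx}x-L_{bb},\qquad W'_{a1}=R_{aa}+\int_0^1\frac{dx}{x-1},\qquad W'_{01}=\int_0^1\frac{dx}x+\int_0^1\frac{dx}{x-1}.$$
Multiplication by $R_{aa}$ or $L_{bb}$ is gluing of $\lambda$. So Propositions 4.2 and 4.3 give $\tilde\psi(fW'_{ab})=0$.

Define an operator on $\mathcal M'$ by
$$Nf=\sum_{i=1}^{n-1}\big(\mathrm{Res}_{z_i=z_{i+1}}f\big)\,\Lambda_{z_i}.$$
It lowers the number of edges between interior points, so it is nilpotent. It vanishes on convergent symbols.

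Let named points follow the collisions. Then $N$ commutes with multiplication by each $\Lambda_c$. The residues of $W_{ab}$ at $x=a$ and $x=b$ give
$$N(fW_{ab})=(Nf)W_{ab}+f(\Lambda_a-\Lambda_b).$$
Hence $e^N(fW_{ab})=(e^Nf)W'_{ab}$. Take $\hat\psi=\tilde\psi\circ e^N$. ∎

## 5 Hochschild cohomology

### 5.1 The Arnold complex

Let $\mathsf A(n)$ be the cohomology of the configuration space of $n$ points in $\mathbb C$. It is generated by the forms $e_{ij}=d\log(z_i-z_j)$ and spanned by forests on $n$ ordered vertices. It is a direct sum over the partitions of the vertices into trees. The weight of a forest is its number of edges.

For $0<i<n$, the face $d_i$ identifies the vertices $i$ and $i+1$ and sends $e_{i,i+1}$ to zero. Thus it kills a forest in which these vertices lie in the same tree. The faces $d_0$ and $d_n$ delete the first or last vertex if it is isolated, and otherwise give zero.

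Let $\mathcal U$ be the sum of the $\mathsf A(n)$, with differential $d=\sum(-1)^id_i$. A forest with $j+2$ trees has degree $-j$. This is the dual Hochschild complex of the Gerstenhaber operad, the counterpart of the corner-cutting complex of [A].

Let $\partial$ be the odd derivation with $\partial e_{ij}=1$. For a tree $\Omega$ on all $n$ vertices and $0<i<n$, we have
$$d_i\partial\Omega=\pm\mathrm{Res}_{z_i=z_{i+1}}\Omega.\tag{4}$$
Indeed, $d_i\Omega=0$, and $\partial$ commutes with $d_i$ except on the generator $e_{i,i+1}$.

### 5.2 Stokes' formula

Consider the forests in which the first or last vertex is isolated, or in which these two vertices lie in the same tree. They span a subcomplex: at an isolated end vertex the two outermost faces cancel, and the other faces preserve the condition. Let $\mathcal C$ be the quotient complex.

Placing the first vertex at $0$ and the last at $1$ identifies $\mathcal C^0$ with $\mathcal M'$. A forest in $\mathcal C^{-j}$ consists of a *base* $f\in\mathcal M'$ and $j$ *free* trees. Up to sign, $d$ is restriction to the oriented boundary of the simplex. On a union of simplices, the contributions of the interior walls therefore cancel. A face joining two base vertices gives zero.

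**Lemma 5.1.** *The space $d\mathcal C^{-1}$ is spanned by the symbols $fW_{ab}$ with $f\in\mathcal M'$.*

*Proof.* Consider a forest $f\Omega$ whose free tree $\Omega$ has $m$ vertices. If $m=1$, the two nonzero faces cancel.

If $m=2$, then $\Omega=e_{xy}$. By inclusion and exclusion, it suffices to consider the sum over all positions $a<x<y<b$, for base vertices $a<b$. The faces $x=a$ and $y=b$ give $\pm fW_{ab}$.

Let $m\ge3$. We show that $f\Omega\equiv0$ modulo $d\mathcal C^{-2}$ and forests with a smaller free tree. The lemma then follows by induction on $m$.

Let $x_1<\dots<x_m$ be the vertices of $\Omega$. A *run* is a nonempty set consisting of all free vertices between two consecutive base vertices. Let $j\geq 0$ be maximal such that the last $j$ vertices of $\Omega$ lie in the last run and are leaves joined to $x_1$. We use descending induction on $j$.

Suppose first that the last run consists of these $j$ leaves, possibly together with $x_1$. This includes the case $j=m-1$. Let $\Omega'$ be $\Omega$ without $x_m$, and consider $f\Omega'e_{xy}$. Let $x$ lie between $x_1$ and the preceding base vertex. Let $y>x$ range over the interval between base vertices that contains the last run.

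A face joining a free vertex to the base leaves a free tree with fewer than $m$ vertices. The only other contribution is the face $x=x_1$, which gives $\pm j\,f\Omega$. Hence $f\Omega\equiv0$.

Otherwise, add a vertex $t$ immediately after $x_m$ and consider $f\cdot\partial\Omega\cdot e_{x_1t}$. The face $x_m=t$ gives $\pm f\Omega$, because $\partial(\Omega\, e_{x_1x_m})=0$.

By (4), each other face either gives a smaller free tree, or gives $\pm f\Omega''e_{x_1t}$. Here $\Omega''$ arises from $\Omega$ in one of two ways:

- an edge between two neighbouring vertices is contracted;
- a leaf other than $x_1$ that neighbours a base vertex is deleted.

By our assumption, neither operation affects the last $j$ leaves. So these terms have a larger value of $j$, and induction applies. ∎

### 5.3 The cohomology in degree zero

The next bound is known; see Turchin and Willwacher [TW]. We include a short proof in the spirit of Tamarkin [T].

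**Proposition 5.2.** *For $w\ge3$ we have $\dim H^0(\mathcal U)_w\le\dim(\mathfrak{grt}_1)_w$.*

*Proof.* The Drinfeld–Kohno Lie algebras $\mathfrak t(n)$ form a cosimplicial Lie algebra, by doubling, adding and forgetting strands. By Kohno [K], $H^*(\mathfrak t(n))=\mathsf A(n)$, with cohomological degree equal to weight. The cofaces are dual to the faces $d_i$, as one checks on generators.

Consider the weight $w$ part of the double complex $\Lambda^k\mathfrak t(n)$, with total degree $n-k$. Taking Chevalley–Eilenberg homology first identifies its cohomology in degree $2$ with the dual of $H^0(\mathcal U)_w$.

Now take cosimplicial cohomology first. By the Eilenberg–Zilber theorem, the cohomology of $\Lambda^k\mathfrak t$ is a summand of $H^*(\mathfrak t)^{\otimes k}$. We have $\mathfrak t(0)=\mathfrak t(1)=0$, and $\mathfrak t(2)$ lies in weight one. So in cosimplicial degree $k+2$ there is nothing for $k\ge3$, and only weight two for $k=2$.

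Only $H^3(\mathfrak t)_w$ remains. This is the space of Lie polynomials of weight $w$ that satisfy the pentagon equation. By Furusho's theorem [F, Theorem 3] (see also [BD, Lemma 3.2]), for $w\geq3$ this space is $(\mathfrak{grt}_1)_w$. ∎

## 6 Proof of the main theorem

### 6.1 An upper bound

Let $K_0\subset\mathcal{FC}$ be the span of the error terms. By Proposition 3.1 it is an ideal, and $\mathcal{FC}_+K_0=0$.

**Theorem 6.1.** *The algebra $\mathcal{FC}/K_0$ is generated by one element of weight two and at most $\dim(\mathfrak{grt}_1)_w$ elements of each weight $w\geq3$.*

*Proof.* For $w\geq3$, the admissible functionals form the dual of the indecomposables of $\mathcal{FC}/K_0$ in weight $w$. We bound their dimension.

Write $v\in V_w\subset\mathcal M'$ as a combination of forests on $n=w+2$ vertices, and put
$$\tilde v=\partial(e_{1n}v)=v-e_{1n}\,\partial v.$$
The outer faces of $\tilde v$ vanish, since neither end vertex is isolated. Its inner faces vanish by (4), since $v$ is convergent. So $\tilde v$ is a cocycle of $\mathcal U$, and its image in $\mathcal C^0$ is $v$.

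Let $\psi$ be admissible. By Proposition 4.4 and Lemma 5.1, the extension $\hat\psi$ vanishes on $d\mathcal C^{-1}$. Hence $\psi(v)=0$ whenever $\tilde v$ is exact. Thus every admissible functional factors through the map $V_w\to H^0(\mathcal U)_w$. Now apply Proposition 5.2. ∎

### 6.2 Motivic input

We use three results.

**6.2.1 Motivic cell integrals.** A convergent symbol defines a motivic period of the mixed Tate motive $H^w(M^\delta,\partial M^\delta)$, and the convergent motivic multiple zeta values arise in this way [GM]. The dihedral and product map relations hold for these periods by functoriality; compare [BCS, §1.2] and [S].

For a product map, let $U\subset\overline M_{0,S}$ be the preimage of $M^\delta_{0,T_1}\times M^\delta_{0,T_2}$. The product form is regular on $U$. The shuffle cells add up to a cycle relative to the preimage of the boundary, and this cycle maps to the product of the two cells. Since $U$ contains the dihedral moduli space of each shuffle cell, the relation follows.

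We obtain a graded homomorphism from $\mathcal{FC}$ to the ring of motivic periods of mixed Tate motives, which is an integral domain. Its image contains $\mathcal H$.

**6.2.2 Brown's theorem.** By [B2], the algebra $\mathcal H$ is a polynomial algebra with Hilbert series $1/(1-t^2-t^3)$.

**6.2.3 The Deligne–Drinfeld conjecture.** By [O], see also [W, Theorem 1.1], $\dim(\mathfrak{grt}_1)_w$ is at most the dimension in weight $w$ of the free Lie algebra with one generator in each odd weight $\geq3$. This is the only place where we use these recent preprints.

### 6.3 The main theorem

**Theorem 6.2.** *The motivic period map is a surjection $\mathcal{FC}\to\mathcal H$ with kernel $K=K_0$. This kernel is annihilated by $\mathcal{FC}_+$ and equals the nilradical. There is a graded algebra section, so that $\mathcal{FC}\cong\mathcal H\oplus K$.*

*Proof.* The class $\zeta_2\in\mathcal{FC}_2$ has nonzero period and annihilates $K_0$. Since the target is a domain, the period map factors through $\mathcal{FC}/K_0$.

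By Theorem 6.1, 6.2.3 and the Poincaré–Birkhoff–Witt theorem, the Hilbert series of $\mathcal{FC}/K_0$ is bounded coefficientwise by
$$\frac1{1-t^2}\cdot\frac1{1-t^3-t^5-\cdots}=\frac1{1-t^2-t^3}.$$
The image contains $\mathcal H$, which has exactly this Hilbert series. Hence $\mathcal{FC}/K_0\to\mathcal H$ is an isomorphism.

We have $K_0^2\subset\mathcal{FC}_+K_0=0$, and $\mathcal H$ is reduced. So $K_0$ is the nilradical. A section is obtained by lifting homogeneous polynomial generators of $\mathcal H$. ∎

## 7 Context and consequences

### 7.1 Double shuffle and associator relations

**Corollary 7.1.** *Every homomorphism from $\mathcal{FC}$ to a reduced ring factors through $\mathcal H$. In $\mathcal{FC}$ itself, every motivic relation holds after multiplication by any element of positive weight. The map $\mathcal{FC}_+^2\to\mathcal H_+^2$ is an isomorphism.*

*Proof.* The first two claims restate Theorem 6.2. For the third, note that $\mathcal{FC}_+=\mathcal H_+\oplus K$ and that all products involving $K$ vanish. ∎

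In particular, the stuffle relations sought in [BCS] hold in $\mathcal{FC}_{\mathrm{red}}$. So do the regularised double shuffle and associator relations, and every cell integral there is a linear combination of iterated integrals.

### 7.2 The conjectures of Brown, Carr and Schneps

By Theorem 6.2, the following statements are equivalent:

1. $\mathcal{FC}\to\mathcal H$ is an isomorphism.
2. $\mathcal{FC}$ is reduced.
3. $\mathcal{FC}$ is a free $\mathbb Q[\zeta_2]$-module.
4. The dimensions of $\mathcal{FC}$ satisfy Zagier's recurrence, with generating series $1/(1-t^2-t^3)$.

Statements 3 and 4 appear in [BCS, §1.2] as parts of two separate conjectures.

### 7.3 What remains

The ideal $K$ vanishes in weights at most six, by the computations of [BCS]. Some error terms can be seen to vanish in every weight.

Take $(p,q)=(0,\infty)$ and points $c,c'<0$. Let $\omega=\omega'\int_0^\infty d\log\frac{a-c}{a-c'}$, with $\omega'$ convergent. Partial fractions give
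$$\omega\,\theta_a^{pq}=\omega'\int_{0<k<l}\left(\frac{dk}{k-c}\,\frac{c\,dl}{l(l-c)}-\frac{dk}{k-c'}\,\frac{c'\,dl}{l(l-c')}\right).$$
This is the difference of two products of $\omega'$ with the same symbol of weight two, so it is zero in $\mathcal{FC}$. Whether all error terms vanish is exactly the question whether $\mathcal{FC}$ is reduced.
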